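\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Cx{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\mthree{\mathbb M^{3\times3}}
\newcommand\mtwo{\mathbb M^{2\times2}_{\rm sym}}
\newcommand\ep{\varepsilon}
\newcommand\nh{\nabla_h}
\newcommand\QQ{\mathscr Q}
\newcommand\Qbar{\overline{\mathscr Q}^{\gamma_1}_{\rm hom}}
\newcommand\wks{\overset{3}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}

\title[A short proof of multiscale homogenization for plates]
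{A short proof of the multiscale homogenization theorem for Kirchhoff plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bufford, Davoli and Fonseca on the bending energy of a plate of thickness $h$ whose material oscillates on two scales $\ep$ and $\ep^2$, with $\ep^2\ll h$. The limit strain is identified one frequency at a time, by an argument that serves both scales and all regimes. Recovery sequences are built on any bounded Lipschitz domain, without approximation by smooth isometries.
\end{abstract}
\maketitle

\section{Introduction}
The nonlinear bending theory of plates was obtained as a $\Gamma$-limit of three-dimensional elasticity by Friesecke, James and M\"uller \cite{FJM1}. For a periodic composite, the limit depends on how the period $\ep$ compares with the thickness $h$. Hornung, Neukamm and Vel\v{c}i\'c \cite{HNV} found it for $\ep\sim h$ and $\ep\ll h$, and Vel\v{c}i\'c \cite{V} for $\ep^2\ll h\ll\ep$. Bufford, Davoli and Fonseca \cite{BDF} extended both results to materials with two periods. Random plates and multiscale shells were later studied in \cite{HPV} and \cite{DFHP}.

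We recall the problem considered in \cite{BDF}. The plate occupies the set $\Omega_h:=\omega\times(-\frac h2,\frac h2)$, and a deformation $v\in W^{1,2}(\Omega_h;\R^3)$ has energy
$$\mathcal J^h(v):=\frac1h\int_{\Omega_h}W\Big(\frac{x'}{\ep(h)},\frac{x'}{\ep^2(h)},\nabla v(x)\Big)\,dx,$$
where $W$ is periodic in its first two arguments. The regimes are labeled by
$$\gamma_1:=\lim_{h\to0}\frac h{\ep(h)}\quad\text{and}\quad\gamma_2:=\lim_{h\to0}\frac h{\ep^2(h)}.$$
By an \emph{isometry} we mean a map $u\in W^{2,2}(\omega;\R^3)$ with $\partial_\alpha u\cdot\partial_\beta u=\delta_{\alpha\beta}$ a.e. Its normal and its second fundamental form are $n_u:=\partial_1u\wedge\partial_2u$ and $\Pi^u_{\alpha\beta}:=-\partial_\alpha\partial_\beta u\cdot n_u$. Its effective energy is
$$\mathcal E^{\gamma_1}(u):=\frac1{12}\int_\omega\Qbar(\Pi^u(x'))\,dx',$$
with $\Qbar$ given by the cell formulas \eqref{eq:Qhom}--\eqref{eq:Qbar}. The purpose of this paper is to give a simpler proof of \cite[Theorem 1.1]{BDF}, in the following form.

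\begin{theorem}\label{thm:main}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain, let $W$ be as in Section~\ref{sec:setting}, and suppose that $\gamma_1\in[0,+\infty]$ and $\gamma_2=+\infty$. For $v^h\in W^{1,2}(\Omega_h;\R^3)$ write $u^h(x):=v^h(x',hx_3)$.
\begin{enumerate}[\rm(i)]
\item If $\limsup_{h\to0}h^{-2}\mathcal J^h(v^h)<+\infty$, then there is an isometry $u$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
u^h-\fint_{\Omega_1}u^h\,dx\to u\quad\text{and}\quad\nh u^h\to(\nabla'u|n_u)\quad\text{strongly in }L^2(\Omega_1),
\end{equation}
and $\liminf_{h\to0}h^{-2}\mathcal J^h(v^h)\ge\mathcal E^{\gamma_1}(u)$.
\item For every isometry $u$ there are deformations $v^h$ such that \eqref{eq:conv} holds and $h^{-2}\mathcal J^h(v^h)\to\mathcal E^{\gamma_1}(u)$.
\end{enumerate}
\end{theorem}

In \cite{BDF} the boundary of $\omega$ is also required to be piecewise $C^1$; we do not need this. Three points in the formulation of \cite{BDF} (we refer to the arXiv version) have to be corrected, whatever proof is used. First, $\mathcal J^h$ evaluates $W$ on a null set, so a representative of $W$ must be specified. We do this in Definition~\ref{def:adm}, and Lemma~\ref{lem:rep} shows that every density considered in \cite{BDF} has such a representative. Second, the factor $\frac1{12}$ must be counted only once. Third, for $\gamma_1=0$ the in-plane corrector must not depend on $x_3$. The last two corrections restore the agreement with \cite{HNV,V} asserted in \cite{BDF}; see Remark~\ref{rem:formula}.

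The main difficulty in the lower bound is to identify the three-scale limit of the strains. In \cite{BDF} this is done regime by regime. The coarse oscillations are taken from \cite[Proposition 3.2]{HNV} and \cite[Proposition 3.2]{V}, and the fine ones are found by an analysis of piecewise constant rotations on two grids. We look instead at a single plane wave, of frequency $\xi$. The corresponding coefficient of the strain is asymptotically unchanged by a second difference over half a wavelength. If $h|\xi|^2\to\infty$, this difference turns the nonlinear strain into a linear one (Lemma~\ref{lem:diff}). What remains is a system of three linear relations in the variable $x_3$, and the regimes are its limits as $h|\xi|$ tends to zero, to a positive number, or to infinity (Lemma~\ref{lem:ode}).

The main difficulty in the upper bound is to produce a prescribed membrane strain. In \cite{BDF,HNV,V} this relies on the density of smooth isometries \cite{H,P} and on a construction of Schmidt \cite{S}. We replace both by a duality argument that applies directly to $W^{2,2}$ isometries (Lemma~\ref{lem:membrane}). Apart from textbook analysis, the proof uses only two quoted results: the rigidity estimate for thin domains and the compactness theorem for three-scale convergence. Both are stated in Section~\ref{sec:compactness}.

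Several ideas are borrowed. The general scheme and the treatment of the weak limit of the strain are those of \cite{FJM1,HNV}, and the correctors are Fourier modes of those in \cite{BDF,HNV,V}. Vel\v{c}i\'c \cite{V} explains the condition $\ep^2\ll h$ as the smallness of a quadratic term, and uses Fourier analysis to recognize symmetrized gradients. The shift by half a wavelength comes from the classical proof of the Riemann--Lebesgue lemma, and our error estimate is a discrete relative of the commutator estimates in \cite{CET,CDS}. The mollification in Section~\ref{sec:limsup} follows Schoen and Uhlenbeck \cite{SU}. Lemma~\ref{lem:membrane} concerns the finite strain space of \cite{LMP}, and its proof uses the classical correspondence between membrane stresses and infinitesimal bendings \cite{Vek}.

Sections~\ref{sec:setting} and~\ref{sec:compactness} contain the hypotheses and the preliminary results. We identify the limit strain in Section~\ref{sec:strain}, and prove the two bounds in Sections~\ref{sec:liminf} and~\ref{sec:limsup}. The Appendix concerns only the formulation of the theorem.

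\subsection{Notation}
We set $Q:=(-\frac12,\frac12)^2$, $I:=(-\frac12,\frac12)$ and $\Omega:=\Omega_1=\omega\times I$. Points are written $x=(x',x_3)$, the gradient in $x'$ is $\nabla'$, and $\nh:=(\nabla'|h^{-1}\partial_3)$. Greek indices take the values $1,2$. Vectors with two components and $2\times2$ matrices are completed by zeros when needed, and $a\odot b:=\sym(a\otimes b)$, also for complex vectors. For a function $f(x,y,z)$ we put
$$[f]_h(x):=f\Big(x,\frac{x'}{\ep(h)},\frac{x'}{\ep^2(h)}\Big).$$
Constants $C$ do not depend on $h$.

\section{Setting of the problem}\label{sec:setting}
Throughout, $\omega$ is a bounded Lipschitz domain, $\{h\}$ and $\{\ep(h)\}$ are sequences decreasing to zero, the limit $\gamma_1\in[0,+\infty]$ exists, and $\gamma_2=+\infty$. The density $W:\R^2\times\R^2\times\mthree\to[0,+\infty)$ is measurable, and $Q$-periodic in each of its first two variables. As in \cite{BDF}, there are $C_1,C_2,\delta>0$ such that, for a.e. $(y,z)$, the function $W(y,z,\cdot)$ is continuous and
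\begin{enumerate}[({H}1)]
\item $W(y,z,RF)=W(y,z,F)$ for all $R\in SO(3)$ and all $F$;
\item $W(y,z,F)\ge C_1\dist^2(F,SO(3))$ for all $F$;
\item $W(y,z,F)\le C_2\dist^2(F,SO(3))$ if $\dist(F,SO(3))<\delta$;
\item $W(y,z,Id+G)=\QQ(y,z,G)+o(|G|^2)$ as $G\to0$, for a quadratic form $\QQ(y,z,\cdot)$.
\end{enumerate}
We write $\QQ(y,z,G)=\LL(y,z)G:G$, with $\LL$ symmetric. Since $\dist(Id+G,SO(3))=|\sym G|+O(|G|^2)$, we have
\begin{equation}\label{eq:Qbounds}
C_1|\sym G|^2\le\QQ(y,z,G)\le C_2|\sym G|^2.
\end{equation}
The remainder in (H4) is measured by
$$r_h(y,z):=\sup_{0<|G|\le\sqrt h}\frac{|W(y,z,Id+G)-\QQ(y,z,G)|}{|G|^2}.$$

The energies $\mathcal J^h$ depend only on the values of $W$ over the null sets
$$\Gamma_h:=\big\{(x'/\ep(h),x'/\ep^2(h)):x'\in\omega\big\}+\Z^4.$$
Doubling $W$ over $\bigcup_h\Gamma_h$ doubles every $\mathcal J^h$ and leaves $\mathcal E^{\gamma_1}$ unchanged. Hence Theorem~\ref{thm:main} cannot hold for all representatives of $W$. This issue is familiar in reiterated homogenization \cite{AB}.

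\begin{definition}\label{def:adm}
A representative $W$ is \emph{admissible} if each $[W]_h$ is a Carath\'eodory function satisfying (H1)--(H4) for a.e. $x'$, if $[r_h]_h\to0$ in measure on $\omega$, and if there are continuous periodic tensor fields $\LL_j\to\LL$ in $L^2(Q\times Q)$ with
\begin{equation}\label{eq:adm}
\lim_{j\to\infty}\limsup_{h\to0}\big\|[\LL-\LL_j]_h\big\|_{L^2(\omega)}=0.
\end{equation}
\end{definition}

From now on the representative is admissible. In \cite{BDF} such a choice is implicit in the use of a uniform remainder (Lemma 2.1(iii) there) and of the three-scale continuity of $\QQ$ (Lemma 7.4 there).

After rescaling the thickness, the energy of $u^h\in W^{1,2}(\Omega;\R^3)$ is
$$\mathcal E^h(u^h):=\mathcal J^h(v^h)=\int_\Omega[W]_h(x',\nh u^h)\,dx.$$
By (H2), the energy bound in Theorem~\ref{thm:main}(i) implies
\begin{equation}\label{eq:bending}
\|\dist(\nh u^h,SO(3))\|_{L^2(\Omega)}\le Ch.
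\end{equation}
We use two measures of strain,
\begin{equation}\label{eq:strains}
E^h:=\frac{\sqrt{(\nh u^h)^T\nh u^h}-Id}h,\qquad
S^h:=\frac{(\nh u^h)^T\nh u^h-Id}{2h}=E^h+\frac h2(E^h)^2.
\end{equation}
One has $h|E^h|\le\dist(\nh u^h,SO(3))$, with equality where $\det\nh u^h>0$. Thus, under \eqref{eq:bending}, $E^h$ is bounded in $L^2(\Omega)$ and $S^h-E^h\to0$ in $L^1(\Omega)$.

\section{Compactness and three-scale convergence}\label{sec:compactness}
The first result we quote is the following form of geometric rigidity.

\begin{theorem}[{\cite[Theorem 6]{FJM2}, \cite[Theorem 4.1]{FJM1}}]\label{thm:FJM}
If \eqref{eq:bending} holds, there are $R^h\in W^{1,2}(\omega;\mthree)$ with
\begin{equation}\label{eq:FJM}
\|\nh u^h-R^h\|_{L^2(\Omega)}\le Ch,\qquad\|R^h\|_{W^{1,2}(\omega)}\le C.
\end{equation}
Moreover, a subsequence satisfies \eqref{eq:conv} for some isometry $u$.
\end{theorem}

By a \emph{test field} we mean a continuous function on $\overline\Omega\times\R^2\times\R^2$ that is $Q$-periodic in $y$ and in $z$.

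\begin{definition}
A bounded sequence $\{f^h\}\subset L^2(\Omega)$ \emph{converges weakly three-scale} to $f\in L^2(\Omega\times Q\times Q)$, written $f^h\wks f$, if for every test field $T$
$$\int_\Omega f^h\,[T]_h\,dx\to\int_{\Omega\times Q\times Q}f\,T\,dz\,dy\,dx.$$
\end{definition}

The second result we quote is due to Allaire and Briane \cite[Section 2]{AB}: \emph{every bounded sequence in $L^2(\Omega)$ has a weakly three-scale convergent subsequence, and $[T]_h\wks T$ for every test field $T$.}

Approximating $\LL$ by $\LL_j$ and using \eqref{eq:adm}, we see that for matrix fields $f^h\wks f$ and matrix-valued test fields $T$,
\begin{equation}\label{eq:Ltest}
\int_\Omega[\LL T]_h:f^h\,dx\to\int_{\Omega\times Q\times Q}\LL T:f\,dz\,dy\,dx.
\end{equation}
The next lemma is the usual linearization of the energy, as in \cite{FJM1,HNV}. Set
$$\mathcal F(E):=\int_{\Omega\times Q\times Q}\QQ(y,z,E(x,y,z))\,dz\,dy\,dx.$$

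\begin{lemma}\label{lem:energy}
Let $\{u^h\}\subset W^{1,2}(\Omega;\R^3)$.
\begin{enumerate}[\rm(i)]
\item If \eqref{eq:bending} holds and $E^h\wks E$, then $\liminf_{h\to0}h^{-2}\mathcal E^h(u^h)\ge\mathcal F(E)$.
\item Let $E$ be the sum of a test field and a field in $L^2(\Omega)$. If $E^h-[E]_h\to0$ in $L^2(\Omega)$ and $\dist(\nh u^h,SO(3))\to0$ uniformly, then $h^{-2}\mathcal E^h(u^h)\to\mathcal F(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that \eqref{eq:bending} holds in case (ii) as well. Let $\chi^h$ be the indicator function of the set where $\dist(\nh u^h,SO(3))\le\sqrt h$ and $[r_h]_h\le\kappa_h$. If $\kappa_h\to0$ slowly enough, then $\chi^h\to1$ in measure. On this set $\nh u^h\in SO(3)(Id+hE^h)$ for small $h$, so (H1) and the definition of $r_h$ give
\begin{equation}\label{eq:taylor}
\frac1{h^2}\int_\Omega\chi^h[W]_h(x',\nh u^h)\,dx=\int_\Omega[\LL]_h\chi^hE^h:\chi^hE^h\,dx+O(\kappa_h).
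\end{equation}

(i) Since $(1-\chi^h)E^h\to0$ in $L^1$, we have $\chi^hE^h\wks E$. For a test field $T$, the last integrand is at least $[\LL T]_h:(2\chi^hE^h-[T]_h)$. By \eqref{eq:Ltest}, the lower limit is at least $\int\LL T:(2E-T)$. Now let $T\to E$ in $L^2$.

(ii) Here $|E^h|^2$ is equi-integrable, so $(1-\chi^h)E^h\to0$ in $L^2$. With errors $o(1)$, we may therefore drop $\chi^h$ on the left of \eqref{eq:taylor}, by (H3), and replace $\chi^hE^h$ by $[E]_h$ on the right. If $E$ is a test field, \eqref{eq:Ltest} gives $\int_\Omega[\LL E:E]_h\,dx\to\mathcal F(E)$. The general case follows by approximating the $L^2(\Omega)$ part of $E$ by continuous functions.
\end{proof}

\section{Identification of the limit strains}\label{sec:strain}
The class $\mathcal C_{\gamma_1}$ of coarse correctors consists of the following fields on $I\times Q$.
\begin{enumerate}[(a)]
\item If $\gamma_1=0$: the fields $\sym\nabla_y\zeta+x_3\nabla_y^2\eta+g\odot e_3$, where $\zeta\in W^{1,2}_{\rm per}(Q;\R^2)$, $\eta\in W^{2,2}_{\rm per}(Q)$ and $g\in L^2(I\times Q;\R^3)$.
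\item If $0<\gamma_1<+\infty$: the fields $\sym(\nabla_y\phi_1|\gamma_1^{-1}\partial_3\phi_1)$, where $\phi_1$ belongs to $W^{1,2}(I;W^{1,2}_{\rm per}(Q;\R^3))$.
\item If $\gamma_1=+\infty$: the fields $\sym(\nabla_y\phi_1|d)$, where $\phi_1\in L^2(I;W^{1,2}_{\rm per}(Q;\R^3))$ and $d\in L^2(I;\R^3)$.
\end{enumerate}
Let $\mathcal C$ be the closure in $L^2(I\times Q\times Q;\mthree_{\rm sym})$ of
$$\big\{U_1+\sym(\nabla_z\phi_2|0):\ U_1\in\mathcal C_{\gamma_1},\ \phi_2\in L^2(I\times Q;W^{1,2}_{\rm per}(Q;\R^3))\big\}.$$

\begin{theorem}\label{thm:strain}
Assume \eqref{eq:bending} and \eqref{eq:conv}, and let $E^h\wks E$. Then there is $B\in L^2(\omega;\mtwo)$ such that
$$E(x',\cdot)-x_3\Pi^u(x')-B(x')\in\mathcal C\quad\text{for a.e. }x'\in\omega.$$
\end{theorem}

We first prove two lemmas in which the periods play no role. They concern a sequence of frequencies $\xi_h\in\R^2$ such that
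\begin{equation}\label{eq:freq}
h|\xi_h|^2\to+\infty,\qquad\nu_h:=\frac{\xi_h}{|\xi_h|}\to\nu,\qquad\lambda_h:=h|\xi_h|\to\lambda\in[0,+\infty].
\end{equation}
For $a:I\to\Cx^3$ we set
$$\Lambda_ha:=i\,a\otimes\xi_h+h^{-1}a'\otimes e_3,\quad\text{so that}\quad\nh\big(a(x_3)e^{i\xi_h\cdot x'}\big)=e^{i\xi_h\cdot x'}\Lambda_ha.$$

\begin{lemma}\label{lem:diff}
Assume \eqref{eq:bending} and $h|\xi_h|^2\to+\infty$. For every $\varphi\in C_c^\infty(\omega)$ there are $a_h\in W^{1,2}(I;\Cx^3)$ such that
$$\int_\omega\varphi(x')e^{-i\xi_h\cdot x'}E^h(x',\cdot)\,dx'-\sym\Lambda_ha_h\to0\quad\text{in }L^1(I).$$
\end{lemma}

\begin{proof}
We may replace $E^h$ by $S^h$. Fix an open set $\omega'\Subset\omega$ containing the support of $\varphi$, and define
$$\tau:=\frac{\pi\xi_h}{|\xi_h|^2},\qquad Df(x):=\frac{2f(x)-f(x+\tau)-f(x-\tau)}4,\qquad\ell:=h+|\tau|.$$
By assumption, $\ell^2/h\to0$. A shift by $\pm\tau$ changes the sign of $e^{-i\xi_h\cdot x'}$, and so $D(\varphi e^{-i\xi_h\cdot x'})-\varphi e^{-i\xi_h\cdot x'}\to0$ uniformly. Since $D$ is symmetric and $S^h$ is bounded in $L^1$,
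\begin{equation}\label{eq:sbp}
\int_\omega\varphi e^{-i\xi_h\cdot x'}S^h\,dx'=\int_{\omega'}\varphi e^{-i\xi_h\cdot x'}DS^h\,dx'+o(1)\quad\text{in }L^1(I).
\end{equation}

Write $F_s:=\nh u^h(\cdot+s\tau)$. By \eqref{eq:FJM} and the translation estimate for $W^{1,2}$ functions,
\begin{equation}\label{eq:shift}
\|F_s-R^h\|_{L^2(\omega'\times I)}\le C\ell\quad\text{for }|s|\le1.
\end{equation}
For $s=0,\pm1$ we expand around the same, unshifted, matrix $R^h$:
$$F_s^TF_s=2\sym\big((R^h)^TF_s\big)-(R^h)^TR^h+(F_s-R^h)^T(F_s-R^h).$$
The middle term cancels in the second difference, and the last one is $O(\ell^2)$ in $L^1$. With $w^h:=h^{-1}Du^h$, it follows that
\begin{equation}\label{eq:linear}
DS^h=\sym\big((R^h)^T\nh w^h\big)+O(\ell^2/h)\quad\text{in }L^1(\omega'\times I).
\end{equation}
Moreover $4Du^h=\int_0^1(F_{-s}-F_s)\tau\,ds$, so that $\|w^h\|_{L^2(\omega'\times I)}\le C\ell^2/h\to0$ by \eqref{eq:shift}.

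Now put
$$a_h(x_3):=\int_{\omega'}\varphi e^{-i\xi_h\cdot x'}(R^h)^Tw^h\,dx'.$$
Integrating by parts in $x'$, we get
$$\int_{\omega'}\varphi e^{-i\xi_h\cdot x'}(R^h)^T\nh w^h\,dx'=\Lambda_ha_h-\sum_\alpha\int_{\omega'}e^{-i\xi_h\cdot x'}\big(\partial_\alpha(\varphi R^h)\big)^Tw^h\,dx'\otimes e_\alpha.$$
The sum tends to zero in $L^2(I)$, since $\varphi R^h$ is bounded in $W^{1,2}$ and $w^h\to0$ in $L^2$. Together with \eqref{eq:sbp} and \eqref{eq:linear}, this proves the lemma.
\end{proof}

To describe the limits of $\sym\Lambda_ha_h$, we introduce the spaces of profiles
\begin{equation}\label{eq:X}
X(\nu,\lambda):=\begin{cases}
\{(b+cx_3\nu)\odot\nu+a'\odot e_3\}&\text{if }\lambda=0,\\
\{i\lambda\,a\odot\nu+a'\odot e_3\}&\text{if }0<\lambda<+\infty,\\
\{a\odot\nu\}&\text{if }\lambda=+\infty,
\end{cases}
\end{equation}
where $a$ ranges over $C^\infty(\overline I;\Cx^3)$, $b$ over $\Cx^2$ and $c$ over $\Cx$.

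\begin{lemma}\label{lem:ode}
Assume \eqref{eq:freq}. If $a_h\in W^{1,2}(I;\Cx^3)$ and $\sym\Lambda_ha_h$ converges in the sense of distributions to $M\in L^2(I)$, then $M$ lies in the $L^2$ closure of $X(\nu,\lambda)$.
\end{lemma}

\begin{proof}
In the orthonormal frame $(\nu,t,e_3)$, with $t:=\nu^\perp$, an identity of the form $M=i\lambda\,a\odot\nu+a'\odot e_3$ reads
\begin{equation}\label{eq:components}
\begin{aligned}
M_{\nu\nu}&=i\lambda a_\nu,&\qquad2M_{\nu t}&=i\lambda a_t,&\qquad2M_{\nu3}&=i\lambda a_3+a_\nu',\\
M_{tt}&=0,&2M_{t3}&=a_t',&M_{33}&=a_3'.
\end{aligned}
\end{equation}
If $0<\lambda<+\infty$ and the first line holds, then the second line is equivalent to
\begin{equation}\label{eq:SV}
M_{tt}=0,\qquad M_{\nu t}'=i\lambda M_{t3},\qquad M_{\nu\nu}''=2i\lambda M_{\nu3}'+\lambda^2M_{33}
\end{equation}
in the sense of distributions. Taking $a=a_h/h$, we see that $\sym\Lambda_ha_h$ satisfies \eqref{eq:SV} with $(\nu_h,\lambda_h)$ in place of $(\nu,\lambda)$. We let $h\to0$ in these relations.

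If $\lambda=0$, we find that $M_{tt}=0$, $M_{\nu t}$ is constant and $M_{\nu\nu}$ is affine. So $M$ has the first form in \eqref{eq:X}, with $a\in W^{1,2}$.

If $0<\lambda<+\infty$, then $M$ satisfies \eqref{eq:SV}. Define a distribution $a$ by the first line of \eqref{eq:components}. The second line then holds and gives $a_t,a_3\in W^{1,2}$. Hence also $a_\nu'=2M_{\nu3}-i\lambda a_3\in L^2$. So $M$ has the second form, with $a\in W^{1,2}$.

If $\lambda=+\infty$, we first divide the last two relations by $\lambda_h$ and $\lambda_h^2$, and find $M_{tt}=M_{t3}=M_{33}=0$. So $M$ has the third form, with $a\in L^2$.

In each case we conclude by approximating $a$ by smooth functions.
\end{proof}

We now return to the two periods. For $m=(k,l)\in\Z^2\times\Z^2$ let $p_m(y,z):=e^{2\pi i(k\cdot y+l\cdot z)}$. Then
\begin{equation}\label{eq:xi}
[p_m]_h=e^{i\xi_h\cdot x'},\qquad\text{where }\ \xi_h:=2\pi\Big(\frac k{\ep(h)}+\frac l{\ep^2(h)}\Big).
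\end{equation}
Since $\gamma_2=+\infty$, these frequencies satisfy \eqref{eq:freq} whenever $m\ne0$, with
$$(\nu,\lambda)=\Big(\frac l{|l|},+\infty\Big)\ \text{ if }l\ne0,\qquad(\nu,\lambda)=\Big(\frac k{|k|},2\pi|k|\gamma_1\Big)\ \text{ if }l=0.$$
Let $X_m$ be the corresponding space $X(\nu,\lambda)$, and let $X_0:=\{a'\odot e_3:a\in C^\infty(\overline I;\Cx^3)\}$. Then
\begin{equation}\label{eq:span}
\mathcal C=\overline{\operatorname{span}}\,\big\{\re\big(M(x_3)p_m(y,z)\big):\ m\in\Z^4,\ M\in X_m\big\}.
\end{equation}
Indeed, trigonometric polynomials with coefficients smooth in $x_3$ (constant, for $\zeta$ and $\eta$) are dense in each of the spaces used to define $\mathcal C$. Differentiating a single mode of $\phi_2$ gives exactly the profiles in $X_m$ with $l\neq0$. Likewise, the single modes in (a), (b), (c) give the three lines of \eqref{eq:X} if $k\ne0$, and $X_0$ if $k=0$.

\begin{proof}[Proof of Theorem~\ref{thm:strain}]
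Expand $E=\sum_mE_m(x)p_m(y,z)$ in a Fourier series.

\emph{Step 1: the modes $m\ne0$.} For $\varphi\in C_c^\infty(\omega)$, three-scale convergence gives
$$\int_\omega\varphi e^{-i\xi_h\cdot x'}E^h\,dx'\to\int_\omega\varphi E_m\,dx'$$
as distributions on $I$. By Lemmas~\ref{lem:diff} and~\ref{lem:ode}, the limit belongs to $\overline{X_m}$. Since $\varphi$ is arbitrary, pairing with a countable dense subset of $X_m^\perp$ shows that $E_m(x',\cdot)\in\overline{X_m}$ for a.e. $x'$.

\emph{Step 2: the mode $m=0$.} The field $E_0$ is the weak $L^2$ limit of $E^h$, and hence the distributional limit of $S^h$. By \eqref{eq:conv} and \eqref{eq:FJM}, $R^h\to R:=(\nabla'u|n_u)$ in $L^2$ and, along a subsequence, $K^h:=h^{-1}(\nh u^h-R^h)\rightharpoonup K$ in $L^2$. In the identity
$$S^h=\frac{(R^h)^TR^h-Id}{2h}+\sym\big((R^h)^TK^h\big)+\frac h2(K^h)^TK^h$$
the first term does not depend on $x_3$, so $\partial_3E_0=\partial_3\sym(R^TK)$. Also $\partial_3K^he_\alpha=\partial_\alpha(\nh u^he_3)$, which in the limit gives $\partial_3Ke_\alpha=\partial_\alpha n_u$. Since $\partial_\alpha u\cdot\partial_\beta n_u=\Pi^u_{\alpha\beta}$, the upper left $2\times2$ block of $E_0$ equals $x_3\Pi^u+B$ for some $B\in L^2(\omega;\mtwo)$. In other words, $E_0(x',\cdot)-x_3\Pi^u(x')-B(x')\in\overline{X_0}$ for a.e. $x'$.

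As $E$ is real, the two steps and \eqref{eq:span} give the conclusion.
\end{proof}

\section{The $\Gamma$-liminf inequality}\label{sec:liminf}
The effective density is defined by two successive minimizations. For $G\in\mthree_{\rm sym}$ and $A\in\mtwo$ set
\begin{align}
\QQ_{\rm hom}(y,G)&:=\inf_{\phi\in W^{1,2}_{\rm per}(Q;\R^3)}\int_Q\QQ\big(y,z,G+\sym(\nabla\phi(z)|0)\big)\,dz,\label{eq:Qhom}\\
\Qbar(A)&:=12\inf_{B\in\mtwo,\ U_1\in\mathcal C_{\gamma_1}}\int_{I\times Q}\QQ_{\rm hom}(y,x_3A+B+U_1)\,dy\,dx_3.\label{eq:Qbar}
\end{align}
They can be merged into one:
\begin{equation}\label{eq:joint}
\frac1{12}\Qbar(A)=\min_{B\in\mtwo,\ U\in\mathcal C}\int_{I\times Q\times Q}\QQ(y,z,x_3A+B+U)\,dz\,dy\,dx_3.
\end{equation}
Indeed, by \eqref{eq:Qbounds} the closure in the definition of $\mathcal C$ does not affect the infimum, and then ``$\le$'' is clear. For ``$\ge$'', fix $B$, $U_1$ and a dense sequence $\{\phi^j\}$ in $W^{1,2}_{\rm per}(Q;\R^3)$. Let $\phi_2(x_3,y,\cdot)$ be the first among $\phi^1,\dots,\phi^N$ that gives the least value in \eqref{eq:Qhom} for $G=x_3A+B+U_1(x_3,y)$. Then let $N\to\infty$, using dominated convergence.

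The sum $\mtwo+\mathcal C$ is closed. It is also direct, because the upper left block of each $U\in\mathcal C$ has mean zero. By \eqref{eq:Qbounds}, problem \eqref{eq:joint} is an orthogonal projection onto this sum for an equivalent scalar product. It therefore has a unique minimizer $(B(A),U(A))$, which is linear in $A$.

\begin{theorem}\label{thm:liminf}
If \eqref{eq:bending} and \eqref{eq:conv} hold, then $\liminf_{h\to0}h^{-2}\mathcal E^h(u^h)\ge\mathcal E^{\gamma_1}(u)$.
\end{theorem}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which $E^h\wks E$. By Lemma~\ref{lem:energy}(i), the lower limit is at least $\mathcal F(E)$. By Theorem~\ref{thm:strain} and \eqref{eq:joint}, $\mathcal F(E)\ge\mathcal E^{\gamma_1}(u)$.
\end{proof}

\section{The $\Gamma$-limsup inequality: construction of recovery sequences}\label{sec:limsup}
Fix an isometry $u$, and write $n:=n_u$, $\Pi:=\Pi^u$ and $R:=(\nabla'u|n)$. We need the classical identities
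\begin{equation}\label{eq:GC}
\partial_\alpha\partial_\beta u=-\Pi_{\alpha\beta}n,\qquad\nabla'n=(\nabla'u)\Pi,\qquad\det\Pi=0,\qquad\operatorname{div}\cof\Pi=0.
\end{equation}
The first two follow by differentiating $R^TR=Id$. For the other two, use the formula $\operatorname{curl}(a\cdot\nabla'b)=\partial_1a\cdot\partial_2b-\partial_2a\cdot\partial_1b$, valid in the sense of distributions for $a,b\in W^{1,2}$, with $(a,b)=(\partial_1u,\partial_2u)$ and with $(a,b)=(\partial_\alpha u,n)$.

The first lemma supplies the term $B$ in \eqref{eq:joint}, and the second the term $U$.

\begin{lemma}\label{lem:membrane}
Every $B\in L^2(\omega;\mtwo)$ that vanishes a.e. on $\{\Pi=0\}$ is an $L^2$ limit of fields $\sym((\nabla'u)^T\nabla'V)$ with $V\in C^\infty(\overline\omega;\R^3)$.
\end{lemma}

\begin{proof}
Let $\sigma\in L^2(\omega;\mtwo)$ be orthogonal to all these fields. It suffices to show that $\sigma=0$ a.e. on $\{\Pi\ne0\}$. We write $J:=e_2\otimes e_1-e_1\otimes e_2$.

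\emph{Step 1: potentials.} Extend $N:=(\nabla'u)\sigma$ by zero to $\R^2$. By density, $\int_\omega N:\nabla'V\,dx'=0$ for all $V\in W^{1,2}(\omega;\R^3)$. Take $V=\varphi e$ and $V=\varphi\,e\wedge u$, with $\varphi\in C_c^\infty(\R^2)$ and $e\in\R^3$. Since $\sum\sigma_{\alpha\beta}\,\partial_\alpha u\cdot(e\wedge\partial_\beta u)=0$ by symmetry, both $N$ and the columnwise product $u\wedge N$ are divergence free in $\R^2$. Hence there are $\Phi,\Psi\in W^{1,2}_{\rm loc}(\R^2;\R^3)$ with
$$\nabla'\Phi=NJ,\qquad\nabla'\Psi=u\wedge NJ.$$
They are constant on each component of $\R^2\setminus\overline\omega$, and there are finitely many components because $\omega$ is Lipschitz. Subtracting constants, let $(\Phi_j,\Psi_j)$ be the pair that vanishes on the $j$-th one. In $\omega$ define
$$Z_j:=\Psi_j-u\wedge\Phi_j,\qquad\theta_j:=n\cdot\Phi_j,\qquad g_j:=(\nabla'u)^TZ_j.$$
These functions belong to $W^{1,1}(\omega)$. From \eqref{eq:GC} and $N^Tn=0$ we obtain
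\begin{equation}\label{eq:potentials}
\partial_\beta Z_j=\Phi_j\wedge\partial_\beta u,\qquad\nabla'\theta_j=\Pi(\nabla'u)^T\Phi_j,\qquad\nabla'g_j=\theta_jJ-(n\cdot Z_j)\Pi.
\end{equation}
Finally, set
$$\Theta_j:=(\theta_j,\ g_j-\theta_jJx'),\qquad\rho:=\min\big\{1,\min_j|\Theta_j|\big\},\qquad q:=\sum_j(|\Phi_j|+|\Psi_j|).$$
By \eqref{eq:potentials}, the gradient of each component of $\Theta_j$ has the form $\Pi b$ with $|b|\le Cq$. By the chain rule, so does $\nabla'\rho$. Since $(\cof\Pi)\Pi=0$, we conclude that
\begin{equation}\label{eq:rho}
|\nabla'\rho|\le Cq|\Pi|,\qquad(\cof\Pi)\nabla'\rho=0.
\end{equation}

\emph{Step 2: $\rho\Pi=0$.} For $t>0$ the function $\rho_t:=\rho/(1+tq)$ is in $W^{1,2}(\omega)$, by \eqref{eq:rho}. It satisfies $0\le\rho_t\le C\min_j(|\Phi_j|+|\Psi_j|)$. The right-hand side is in $W^{1,2}(\R^2)$ and vanishes a.e. outside $\omega$, so $\rho_t\in W^{1,2}_0(\omega)$. We may therefore test $\operatorname{div}\cof\Pi=0$ with $\varphi\rho_t$, for any $\varphi\in C_c^\infty(\R^2)$. By \eqref{eq:rho}, $|(\cof\Pi)\nabla'\rho_t|\le t|\Pi||\nabla'q|$, and letting $t\to0$ gives
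$$\int_\omega\rho\,(\cof\Pi)\nabla'\varphi\,dx'=0.$$
Thus the symmetric field $\rho\Pi$, extended by zero, has curl-free rows in $\R^2$. It is the Hessian of some $w\in W^{2,2}_{\rm loc}(\R^2)$, and after subtracting an affine function $w$ has compact support.

We now use Aleksandrov's argument (see \cite[Section 9.1]{GT}). If $f$ is smooth and supported in a disc of radius $r$, then $\nabla'f$ takes every value of modulus less than $\|f\|_{L^\infty}/(2r)$. By the area formula,
$$\pi\|f\|_{L^\infty}^2\le4r^2\int_{\R^2}|\det(\nabla')^2f|\,dx'.$$
Apply this to the mollifications of $w$, which converge in $W^{2,2}$. Since $\det(\rho\Pi)=0$, we get $w=0$, and so $\rho\Pi=0$.

\emph{Step 3: conclusion.} By Step 2, the sets $A_j:=\{\Pi\ne0,\ \Theta_j=0\}$ cover almost all of $\{\Pi\ne0\}$. Recall that the gradient of a Sobolev function vanishes a.e. on its zero set. On $A_j$ we have $\theta_j=0$ and $g_j=0$, so the last identity in \eqref{eq:potentials} gives $n\cdot Z_j=0$ a.e. Together with $g_j=0$, this means that $Z_j=0$ a.e. on $A_j$. The first identity in \eqref{eq:potentials} now gives $\Phi_j=0$, and hence $N=0$ and $\sigma=0$, a.e. on $A_j$.
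\end{proof}

\begin{lemma}\label{lem:corrector}
Let $U$ be a finite sum of fields $\varphi(x')\re(M(x_3)p_m(y,z))$ with $\varphi\in C_c^\infty(\omega)$ and $M\in X_m$. Then there are $\psi^h\in C^\infty(\overline\Omega;\R^3)$ such that, uniformly in $\Omega$,
\begin{equation}\label{eq:psi}
\psi^h\to0,\qquad\sqrt h\,\nh\psi^h\to0,\qquad\sym\nh\psi^h-[U]_h\to0.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we consider a single term. With $\xi_h$ as in \eqref{eq:xi}, we take $\psi^h:=\varphi\re(a_h(x_3)e^{i\xi_h\cdot x'})$. It is then enough that $a_h\to0$, $\sqrt h\,\Lambda_ha_h\to0$ and $\sym\Lambda_ha_h\to M$ uniformly.

Write $M$ as in the definition of $X_m$. If $m=0$ or $0<\lambda<+\infty$, take $a_h:=ha$. If $\lambda=+\infty$, take $a_h:=a/(i|\xi_h|)$. In these cases $\Lambda_ha_h$ is bounded and the requirements are immediate. If $\lambda=0$, take
$$a_h:=\frac{b+cx_3\nu_h}{i|\xi_h|}+\frac c{h|\xi_h|^2}\,e_3+ha.$$
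Then $a_h\to0$ and
$$\Lambda_ha_h=(b+cx_3\nu_h+i\lambda_ha)\otimes\nu_h+a'\otimes e_3+\frac{ic}{\lambda_h}(e_3\otimes\nu_h-\nu_h\otimes e_3).$$
The last term is skew-symmetric, and $\sqrt h/\lambda_h=(h|\xi_h|^2)^{-1/2}\to0$.
\end{proof}

\begin{theorem}\label{thm:limsup}
For every isometry $u$ there are $u^h\in C^\infty(\overline\Omega;\R^3)$ such that $u^h\to u$ and $\nh u^h\to R$ in $L^2(\Omega)$, and $h^{-2}\mathcal E^h(u^h)\to\mathcal E^{\gamma_1}(u)$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} By \eqref{eq:joint}, $\mathcal E^{\gamma_1}(u)=\mathcal F(E^*)$, where $E^*:=x_3\Pi+B(\Pi)+U(\Pi)$. We claim that $E^*$ is an $L^2$ limit of fields
\begin{equation}\label{eq:target}
E=x_3\Pi+\sym\big(R^T(\nabla'V|0)\big)+U,
\end{equation}
with $V\in C^\infty(\overline\omega;\R^3)$ and $U$ as in Lemma~\ref{lem:corrector}. Indeed,
$$\sym\big(R^T(\nabla'V|0)\big)=\sym\big((\nabla'u)^T\nabla'V\big)+\big((\nabla'V)^Tn\big)\odot e_3.$$
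By linearity $B(\Pi)$ vanishes where $\Pi$ does, so Lemma~\ref{lem:membrane} allows us to make the first term on the right close to $B(\Pi)$. The second term and $U(\Pi)$ belong to $L^2(\omega;\mathcal C)$, in which the fields $U$ are dense by \eqref{eq:span}. This proves the claim. By the continuity of $\mathcal F$ and a diagonal argument, it suffices to prove the theorem with $\mathcal F(E)$ in place of $\mathcal E^{\gamma_1}(u)$, for $E$ as in \eqref{eq:target}.

\emph{Step 2: mollification.} Extend $u$ and $n$ to maps in $W^{2,2}(\R^2;\R^3)$ and $W^{1,2}(\R^2;\R^3)$. Let $\tilde u_h$, $\tilde n_h$ and $\tilde R_h=(\nabla'\tilde u_h|\tilde n_h)$ be the mollifications at scale $h$ of $u$, $n$ and $R$, with an even kernel $\varrho$ supported in the unit disc. Then
\begin{equation}\label{eq:moll1}
\nabla'\tilde R_h\to\nabla'R\quad\text{and}\quad h^{-1}(\tilde R_h-R)\to0\quad\text{in }L^2(\R^2).
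\end{equation}
For the second limit, note that $h^{-1}(R(\cdot-hs)-R)\to-(s\cdot\nabla')R$ in $L^2$, uniformly for $|s|\le1$, and that $\int s\varrho(s)\,ds=0$.

Next, $\mu_h:=\sup_{x'}\|\nabla'R\|_{L^2(B_h(x'))}\to0$, where $B_h(x')$ is the disc of radius $h$ about $x'$. The inequalities of H\"older and Poincar\'e give $h|\nabla'\tilde R_h|\le C\mu_h$ and $\|R-\tilde R_h(x')\|_{L^2(B_h(x'))}\le Ch\mu_h$. For $x'\in\omega$ we have $R\in SO(3)$ a.e. on $B_h(x')\cap\omega$, and this set has measure at least $h^2/C$ because $\omega$ is Lipschitz. Therefore
\begin{equation}\label{eq:moll2}
h|\nabla'\tilde R_h|+\dist(\tilde R_h,SO(3))\to0\quad\text{uniformly in }\omega.
\end{equation}

\emph{Step 3: the recovery sequence.} With $\psi^h$ from Lemma~\ref{lem:corrector}, define
$$u^h:=\tilde u_h+hx_3\tilde n_h+hV+h\tilde R_h\psi^h.$$
Then
$$\nh u^h=\tilde R_h(Id+h\nh\psi^h)+h\big(x_3\nabla'\tilde n_h+\nabla'V+(\nabla'\tilde R_h)\psi^h\,\big|\,0\big),$$
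where $(\nabla'\tilde R_h)\psi^h$ has columns $(\partial_\alpha\tilde R_h)\psi^h$. By \eqref{eq:psi} and \eqref{eq:moll2}, $\dist(\nh u^h,SO(3))\to0$ uniformly, while $u^h\to u$ and $\nh u^h\to R$ in $L^2$.

Define $K^h$ by $R^T\nh u^h=Id+h(\nh\psi^h+K^h)$. Then $hK^h$ is uniformly bounded, and by \eqref{eq:psi}, \eqref{eq:moll1} and \eqref{eq:GC},
$$K^h\to x_3\Pi+R^T(\nabla'V|0)\quad\text{in }L^2(\Omega).$$
The functions $h|K^h|^2$ tend to zero in measure and are bounded by $C|K^h|$, so they tend to zero in $L^2$. The same is true of $h|\nh\psi^h|^2$, by \eqref{eq:psi}. Consequently
$$S^h=\sym(\nh\psi^h+K^h)+\frac h2(\nh\psi^h+K^h)^T(\nh\psi^h+K^h)=[E]_h+o(1)\quad\text{in }L^2(\Omega).$$
Since $hE^h\to0$ uniformly, also $E^h=(Id+\frac h2E^h)^{-1}S^h=[E]_h+o(1)$ in $L^2(\Omega)$. Lemma~\ref{lem:energy}(ii) now gives $h^{-2}\mathcal E^h(u^h)\to\mathcal F(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
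Part (i) follows from \eqref{eq:bending} and Theorems~\ref{thm:FJM} and~\ref{thm:liminf}. Part (ii), in which the limit $u$ in \eqref{eq:conv} is understood up to an additive constant, is Theorem~\ref{thm:limsup}.
\end{proof}

\section{Appendix}
Here we justify the comments made in the Introduction on the statement of the theorem. Nothing in this section is used above.

\begin{lemma}\label{lem:rep}
Every density satisfying {\rm(H1)--(H4)} agrees, outside a null set of points $(y,z)$, with one that is admissible for the given sequence $\{\ep(h)\}$.
\end{lemma}

\begin{proof}
After a first change on a null set, $W$ is Borel, and is continuous in $F$ and satisfies (H1)--(H4) for every $(y,z)$. By dominated convergence, $r_h\to0$ in $L^1(Q\times Q)$. Choose continuous periodic $\LL_j$ with $\|\LL-\LL_j\|_{L^2}\le2^{-j}$. Then
$$f_h:=\frac{r_h}{h+\|r_h\|_{L^1}}+\sum_{j\ge1}2^j|\LL-\LL_j|^2$$
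is bounded in $L^1(Q\times Q)$ for small $h$. Write $\ep=\ep(h)$. Substituting $y=x'/\ep+\ep s$ and integrating first in $s$, we find
$$\int_Q\int_\omega f_h\Big(\frac{x'}\ep+\ep s,\frac{x'}{\ep^2}\Big)\,dx'\,ds\le\ep^2\int_{|y|\le C/\ep}\int_Qf_h\Big(y,\frac y\ep-s\Big)\,ds\,dy\le C.$$
So the inner integral on the left is at most $C$ for some $s=s_h\in Q$. On $\Gamma_h$, replace $W(y,z,\cdot)$ by $W(y+\ep s_h,z,\cdot)$. If several $h$ share the same $\ep$, use the shift of the largest one, noting that $r_h$ is monotone in $h$. Sets $\Gamma_h$ with different $\ep$ meet in countably many points, where we leave $W$ unchanged. For the new density, $[r_h]_h\to0$ in $L^1(\omega)$. By the uniform continuity of $\LL_j$, also $\limsup_h\|[\LL-\LL_j]_h\|_{L^2(\omega)}^2\le C2^{-j}$.
\end{proof}

\begin{remark}
In the usual situations no modification is needed. Suppose that $W$ is Borel, that the hypotheses hold for every $(y,z)$ with (H4) uniform, and that $\LL$ is continuous in one of the variables $y,z$. Then $W$ is admissible: it suffices to take $\LL_j\to\LL$ in $L^2(Q;C_{\rm per}(Q))$.
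\end{remark}

\begin{remark}\label{rem:formula}
Formula \eqref{eq:Qbar} differs in two respects from the one printed in \cite[Theorem 5.1]{BDF}.

(1) The factor $12$ is absent there, although the cell problem already contains $x_3A$. For homogeneous $W$, this would give the energy of \cite{FJM1} with the coefficient $\frac1{144}$ in place of $\frac1{12}$.

(2) For $\gamma_1=0$, the field $\zeta$ is allowed there to depend on $x_3$. It does not depend on $x_3$ in the cell formula of \cite{V}, nor in the recovery sequence of \cite{BDF}, and the larger class gives a wrong value. To see this, let $W=a(y_1)\dist^2(F,SO(3))$, where $a$ is smooth, positive, periodic and not constant, with mean $\bar a$ and harmonic mean $a_*<\bar a$. Let $A:=(e_1+e_2)\otimes(e_1+e_2)$, which is the second fundamental form of a cylinder, and let $\eta(y_1)$ be periodic with $\eta''=a_*/a-1$. The stress $x_3a(A+\nabla_y^2\eta)$ is orthogonal to $\mtwo+\mathcal C_0$. Hence $x_3\nabla_y^2\eta$ is the optimal corrector, and $\overline{\QQ}^0_{\rm hom}(A)=a_*+3\bar a$. Allowing $\zeta=2x_3\eta'(y_1)e_2$ would lower this value to $3a_*+\bar a$. By Theorem~\ref{thm:liminf}, no sequence converging to the cylinder attains the lower value.
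\end{remark}

\section{Concluding Remarks}
The assumption $\gamma_2=+\infty$ enters the proof only through the frequencies \eqref{eq:xi}. It gives $\lambda=+\infty$ on the fine scale, and $h|\xi_h|^2\to+\infty$ for every nonzero mode. The latter property removes the quadratic terms, both in Lemma~\ref{lem:diff} and in the recovery sequence. If $\gamma_2<+\infty$, the error $\ell^2/h$ in \eqref{eq:linear} does not tend to zero on the coarse scale. Like \cite{BDF}, the present paper does not treat that regime.

\end{document}
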